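\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}_{\mu}}
\newcommand{\E}{\mathcal{E}_{K}}
\newcommand{\Ent}{\operatorname{Ent}_{\mu}}
\newcommand{\Var}{\operatorname{Var}_{\mu}}

\begin{document}

\title[From isoperimetry to modified log-Sobolev inequalities]{A short route from isoperimetry to modified log-Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolesnikov proved that an integrability condition on the isoperimetric function of a probability measure implies a defective modified $F$-Sobolev inequality. From this he deduced a family of tight inequalities. We obtain both theorems, with explicit constants, from one weighted coarea estimate and two choices of the weight. For the second choice the defect is identically zero, so the tight inequalities are proved directly, without passing through the defective ones.
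\end{abstract}

\maketitle

\section{Introduction}

The logarithmic Sobolev inequality of Gross \cite{Gross},
$$
\int f^2 \log \frac{f^2}{\mu(f^2)}\,d\mu \le C\int |\nabla f|^2\,d\mu,
\qquad \mu(f^2)=\int f^2\,d\mu,
$$
forces a probability measure $\mu=\rho\,dx$ on $\R^d$ to have sub-Gaussian tails. For heavier tails one can replace the logarithm by another concave function $F$ (see \cite{BCR}), or modify the energy by means of a convex cost $c$ (see \cite{GGM}). Both possibilities are covered by the inequality
\begin{equation}\label{general}
\Ent^F f^2:=\int f^2F\Bigl(\frac{f^2}{\mu(f^2)}\Bigr)d\mu
\le C\int f^2c^*\Bigl(\frac{|\nabla f|}{|f|}\Bigr)d\mu+B\mu(f^2),
\end{equation}
where $c^*(x)=\sup_{y\ge0}(xy-c(y))$. It is called tight if $B=0$ and defective otherwise.

Kolesnikov \cite{Kol} derived such inequalities from the isoperimetric function
$$
\I(t)=\inf_{\mu(S)=t}\mu^+(S),\qquad
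\mu^+(S)=\liminf_{\varepsilon\downarrow0}\frac{\mu(S^\varepsilon)-\mu(S)}{\varepsilon},
$$
where $S^\varepsilon$ is the $\varepsilon$-neighborhood of the Borel set $S$. We keep his labels for the conditions on $F:(0,\infty)\to\R$.
\begin{itemize}
\item[\bf A1)] $F$ is an increasing concave function vanishing at $1$.
\item[\bf A2)] $yF(y)\to0$ as $y\to0$, and $F(y)\to\infty$ as $y\to\infty$.
\item[\bf A3)] For some $\Delta>0$, the function $yF(y)$ is convex on $[0,1+\Delta]$.
\item[\bf A4)] On some half-line $[y_0,\infty)$, $y_0\ge1$, the function $yF'(y)$ is non-increasing and at most $1$.
\end{itemize}

The main result of \cite{Kol}, Theorem \ref{mainth} below, says that \eqref{general} holds under A1) and A2) whenever
$$
\Phi\Bigl(4c\Bigl[\frac{tF(1/t)}{\I(t)}\Bigr]\Bigr),\qquad \Phi=(yF(y)-y)^*,
$$
is integrable near $t=0$.

The tight inequalities of \cite{Kol} involve the following functions. For $A>0$, $q\ge2$ and $0<\tau\le1$ put
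$$
c_{A,q}(x)=\int_0^x\max(y,A^{2-q}y^{q-1})\,dy,
\qquad
\omega_\tau(x)=\begin{cases}x,&x\le1,\\ 1+(x^\tau-1)/\tau,&x\ge1.\end{cases}
$$

\begin{theorem}[{cf.\ \cite[Theorem 1.1]{Kol}}]\label{tight}
Let $\varphi$ satisfy {\rm A1)} and {\rm A2)}, let $1<\alpha\le2$ and $\beta=\alpha/(\alpha-1)$. Suppose that for some $k>0$
\begin{equation}\label{iso}
\I(t)\ge k\,t\,\varphi(1/t)^{1/\beta},\qquad 0<t\le1/2 .
\end{equation}
Let $A>0$, $2/\beta\le\tau\le1$, $q=\tau\beta$ and $F_\tau=\omega_\tau\circ\varphi$. Then every locally Lipschitz $f\in L^2(\mu)$ satisfies
\begin{equation}\label{tightineq}
\Ent^{F_\tau}f^2\le C_\tau\int f^2c_{A,q}\Bigl(\frac{|\nabla f|}{|f|}\Bigr)d\mu,
\end{equation}
where
$$
C_\tau=\beta A^{q-2}\Bigl(\frac8k\Bigr)^q+\frac{280\,\varphi'(1+)}{k^2\varphi(2)^{2/\beta}}.
$$
Condition \eqref{iso} holds with some $k>0$ if $\mu$ is convex (log-concave), $\varphi$ also satisfies {\rm A4)}, and there are $C>0$ and an increasing function $g$ with $\int e^{g(|x|)}d\mu=1$ such that, for all large $r$,
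\begin{equation}\label{gcond}
g(r)>0,\qquad g(r)\ge Cr\,\varphi\bigl(e^{g(r)}\bigr)^{1/\beta}.
\end{equation}
\end{theorem}

For $\tau=2/\beta$ this is an $F$-Sobolev inequality. For $\tau=1$, $\varphi=\log$ it is a modified log-Sobolev inequality.

In \cite{Kol}, Theorem \ref{tight} is obtained by estimating $\Phi$, applying Theorem \ref{mainth} to two different entropies, and then removing the defect. The last step separates the cases of large and small entropy and uses a nonlinear change of function. Barthe and Kolesnikov \cite[Sections 2 and 3]{BK} shortened this step by a truncation argument, but they still start from Theorem \ref{mainth}, which they quote.

Our observation is that the coarea formula with a weight $w$ gives, for $h=f^2$ with $\mu(h)=1$, an inequality whose only defect apart from the variance is
$$
\int_{\{h>K\}}h\,\bigl[4c(w(h))-F(h)\bigr]\,d\mu
$$
(Lemma \ref{key}). One weight bounds this by the integral in Theorem \ref{mainth}. Under \eqref{iso} one can take instead a power of $F$, and then \emph{the bracket vanishes}. Thus the passage from \eqref{iso} to \eqref{tightineq} needs neither Theorem \ref{mainth}, nor the function $\Phi$, nor a tightening theorem. It does not need A3) or A4) either, both of which are assumed in \cite{Kol}. In the proof of Theorem \ref{mainth} we dispense with the spherical rearrangement and with the convexity of the support. Its second inequality is deduced from the first by a pointwise estimate, without repeating the argument.

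Several ingredients are borrowed. The combination of the Jensen, coarea and Young inequalities behind Theorem \ref{mainth} comes from \cite{Kol}. The use of Markov's inequality inside the coarea formula goes back to Ledoux \cite{Led} for the Gaussian measure; see \cite[Sections 3 and 4]{IKZ} for other powers of the logarithm. Lemma \ref{coarea} is a weighted form of the coarea inequality of \cite{BH}, and Lemma \ref{bulk} is a variant of \cite[Lemma 2.5]{BK}. Estimate \eqref{centre} is an inequality of Rothaus type \cite{Rot}, and Lemma \ref{cheeger} is Cheeger's inequality \cite{Che}. We prove all that we use of these. Apart from standard real analysis, the only result quoted without proof is Bobkov's inequality \eqref{bobkov}. As in \cite{Kol}, it serves only to check \eqref{iso} for convex measures.

\section{Main result}

Throughout, $\mu$ is absolutely continuous and $F$ satisfies A1) and A2). We set $0\cdot F(0)=0$ and $\ell=F'(1+)$, so that $F(y)\le\ell(y-1)$. Note that $F>0$ on $(1,\infty)$. A \emph{cost} is a convex superlinear function $c:\R^+\to\R^+$ with $c(0)=0$. Both $c$ and $c^*$ are finite, non-negative and non-decreasing.

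Functions $f$ are locally Lipschitz with $0<\mu(f^2)<\infty$. Recall that the gradients of two locally Lipschitz functions agree almost everywhere on the set where the functions agree. Energy integrands are taken to be zero on $\{f=0\}$. For $K>1$ put
$$
\E(f)=\int_{\{f^2>K\mu(f^2)\}}f^2c^*\Bigl(\frac{|\nabla f|}{|f|}\Bigr)d\mu .
$$
Finally, let
$$
J(t)=\frac{tF(1/t)}{\I(t)},\qquad \Phi(x)=\sup_{y\ge0}\bigl(xy-yF(y)+y\bigr).
$$
The function $\Phi$ is non-negative and non-decreasing. The definition of $J(t)$ presupposes $\I(t)>0$; see Remark \ref{positive}.

\begin{theorem}[{cf.\ \cite[Theorems 2.1 and 2.3]{Kol}}]\label{mainth}
Let $c$ be a cost and $K>1$. Suppose that $J$ is defined on $(0,1/K)$ and
\begin{equation}\label{integr}
M:=\int_0^{1/K}\Phi\bigl(4c(J(t))\bigr)\,dt<\infty .
\end{equation}
Then there are constants $B,B'$, depending only on $F,K,M$, such that for every $f$
\begin{align}
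\Ent^Ff^2&\le4\,\E(f)+B\mu(f^2),\label{first}\\
\Ent^Ff^2&\le24\,\E\bigl(f-\mu(f)\bigr)+B'\Var f.\label{second}
\end{align}
\end{theorem}

In \cite[Theorem 2.1]{Kol} the number $M$ is written as an integral over the complement of a ball. The two forms agree, since $x\mapsto\mu\{y:|y|>|x|\}$ is uniformly distributed on $(0,1)$.

We begin with two elementary facts.

\begin{lemma}\label{coarea}
If $h\ge0$ is Lipschitz and $w\ge0$ is Borel, then
$$
\int_0^\infty w(s)\,\mu^+(h>s)\,ds\le\int w(h)\,|\nabla h|\,d\mu .
$$
\end{lemma}

\begin{proof}
Let $h_\varepsilon(x)=\sup_{|y-x|<\varepsilon}h(y)$. The set $\{h_\varepsilon>s\}$ is the open $\varepsilon$-neighborhood of $\{h>s\}$, and
$$
\int_0^\infty\frac{\mu(h_\varepsilon>s)-\mu(h>s)}{\varepsilon}\,ds=\int\frac{h_\varepsilon-h}{\varepsilon}\,d\mu .
$$
The last integrand converges boundedly to $|\nabla h|$ almost everywhere, so Fatou's lemma settles the case $w=1$. Applying this case to $\min(\max(h,s_1),s_2)$ settles $w=\mathbf 1_{(s_1,s_2)}$. An inequality between finite measures on $(0,\infty)$ that holds for open intervals holds for open sets, and by regularity for all Borel sets.
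\end{proof}

\begin{lemma}\label{bulk}
Let $K>1$, $\gamma=(\sqrt K+1)/(\sqrt K-1)$ and $b_K=2\ell\gamma(2K-1)$; in particular, $b_2\le35\ell$. If $\mu(f^2)=1$, then
$$
\Ent^Ff^2\le\int_{\{f^2>K\}}(f^2-2K)F(f^2)\,d\mu+b_K\Var f .
$$
\end{lemma}

\begin{proof}
We have to bound $\int\eta(f^2)F(f^2)\,d\mu$, where $\eta(y)=y$ for $y\le K$ and $\eta(y)=2K$ for $y>K$. One has
$$
\eta(y)F(y)-\ell(y-1)\le\ell(\eta(y)-1)(y-1)\le\tfrac12b_K(\sqrt y-1)^2,
$$
because $(\sqrt y+1)^2\le\gamma(K-1)$ for $y\le K$ and $y-1\le\gamma(\sqrt y-1)^2$ for $y>K$. Put $y=f^2$ and integrate. The linear term disappears, and $\int(|f|-1)^2d\mu=2(1-\mu(|f|))\le2\Var f$.
\end{proof}

The next lemma reduces both theorems to the choice of a weight.

\begin{lemma}\label{key}
Let $c$ be a cost, $K>1$, $D\ge0$ and $\mu(f^2)=1$. Suppose that for every bounded Lipschitz $h$ with $0\le h\le f^2$ there is a Borel function $w:(K,\infty)\to\R^+$ such that
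\begin{gather}
\int_{\{h>K\}}(h-K)F(h)\,d\mu\le\int_K^\infty w(s)\,\mu^+(h>s)\,ds,\tag{a}\label{a}\\
\int_{\{h>K\}}h\,\bigl[4c(w(h))-F(h)\bigr]\,d\mu\le D.\tag{b}\label{b}
\end{gather}
Then $\Ent^Ff^2\le4\,\E(f)+D+b_K\Var f$.
\end{lemma}

\begin{proof}
Take $f_n=\min(|f|,(n-|x|)_+)$ and $h=f_n^2$, and write $p=|\nabla f_n|/f_n$. By \eqref{a}, Lemma \ref{coarea}, the inequality $wp\le c^*(p)+c(w)$ and \eqref{b},
\begin{align*}
2\int_{\{h>K\}}(h-K)F(h)\,d\mu&\le4\int_{\{h>K\}}h\,w(h)\,p\,d\mu\\
&\le4\int_{\{h>K\}}h\,c^*(p)\,d\mu+\int_{\{h>K\}}hF(h)\,d\mu+D .
\end{align*}
The last integral is finite and can be moved to the left. Almost everywhere on $\{h>K\}$ we have $p=|\nabla f|/|f|$ if $f_n=|f|$, and $p\le1$ otherwise. Hence
$$
\int_{\{f_n^2>K\}}(f_n^2-2K)F(f_n^2)\,d\mu\le4\,\E(f)+D+4c^*(1)\int_{\{f_n<|f|\}}f^2\,d\mu .
$$
At each point $f_n=|f|$ for large $n$, so the last term tends to zero. The integrand on the left is at least $-KF(2K)$. Fatou's lemma and Lemma \ref{bulk} finish the proof.
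\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
By homogeneity, let $\mu(f^2)=1$.

{\bf Step 1.} Proof of \eqref{first}. Let $h$ be as in Lemma \ref{key} and put $m(s)=\mu(h>s)$, so that $m(s)\le1/s$. Call a level $s>K$ \emph{regular} if $m(s)>0$, $\mu(h=s)=0$ and $\mu^+(h>s)<\infty$. The second condition fails for at most countably many $s$, and the third holds for almost all $s$ by Lemma \ref{coarea}. Put
$$
w(s)=\frac{m(s)F(1/m(s))}{\mu^+(h>s)}
$$
at regular levels and $w(s)=0$ elsewhere. Since $\mu(h)\le1$, Jensen's inequality on $\{h>s\}$ gives
$$
\int_{\{h>s\}}F(h)\,d\mu\le w(s)\,\mu^+(h>s)
$$
for almost all $s>K$. Integration in $s$ yields \eqref{a}.

The quantile function $h^*(t)=\inf\{s\ge0:m(s)\le t\}$ on $(0,1)$ has the same law as $h$. If $s=h^*(t)>K$, then
\begin{equation}\label{quantile}
\mu(h>s)\le t\le\mu(h\ge s)\le1/s<1/K .
\end{equation}
So $m(s)=t$ if $s$ is regular, and in all cases $w(s)\le J(t)$. By the definition of $\Phi$,
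$$
s\,\bigl[4c(w(s))-F(s)\bigr]\le\Phi\bigl(4c(J(t))\bigr).
$$
Integration in $t$ yields \eqref{b} with $D=M$. Thus \eqref{first} holds with $B=M+b_K$.

{\bf Step 2.} Proof of \eqref{second}. Let $u=f-\mu(f)$ and $v=\mu(u^2)\le1$. If $v=0$, the entropy vanishes, so let $v>0$. The ratio $F(y)/(y-1)$ does not increase on $(1,\infty)$. Hence for $r>2$
$$
(r^2-4)F(r^2)\le\frac{(r^2-4)(r^2-1)}{r(r-2)}F\bigl((r-1)^2\bigr)\le6(r-1)^2F\bigl((r-1)^2\bigr).
$$
For $r=|f|$ we have $r-1\le|u|$, so the right-hand side is at most $6u^2F_+(u^2/v)$, where $F_+=\max(F,0)$. By A2), $a=\sup_{0<y\le1}|yF(y)|$ is finite. Lemma \ref{bulk}, used with $2$ in place of $K$, now gives
\begin{equation}\label{centre}
\Ent^Ff^2\le6\,\Ent^Fu^2+(6a+b_2)\Var f .
\end{equation}
Applying \eqref{first} to $u$, we obtain \eqref{second} with $B'=6B+6a+b_2$.
\end{proof}

\begin{remark}\label{positive}
Positivity of $\I$ on $(0,1/K)$ is tacit in \cite{Kol}. The theorem would be false if $J$ were allowed to be infinite on a null set. To see this, enumerate the rationals of $(0,1)$ as $r_1,r_2,\dots$, and let $\mu$ be uniform on the union $U$ of the intervals
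$$
U_n=(a_n,a_n+4^{-n}),\qquad a_n=\tfrac23r_n+\sum_{j:\,r_j<r_n}4^{-j}.
$$
Its support is $[0,1]$. The subsums of $\sum\mu(U_n)$ form a null set. For any other $t$, a set of measure $t$ splits some $U_n$ into two parts of positive measure, so $\I(t)\ge3$. Hence $M<\infty$ for $F=\log$.

On the other hand, the Lebesgue measure of $[0,x]\setminus U$ is a Lipschitz function of $x$ equal to $2r_j/3$ on $U_j$. Composing it with narrow bumps, we approximate $\mathbf 1_{U_n}$ boundedly by functions of zero energy. Then \eqref{first} would give $\log(1/\mu(U_n))\le B$ for all $n$. By mollification, \eqref{first} fails for smooth functions too.
\end{remark}

\section{Tight estimates}

We now choose a weight that does not depend on $h$ and gives $D=0$. Concavity and $F(K)\ge0$ imply $(y-K)F(y)\le2\int_K^yF(s)\,ds$ for $y>K$. By Fubini's theorem,
\begin{equation}\label{trapez}
\int_{\{h>K\}}(h-K)F(h)\,d\mu\le2\int_K^\infty F(s)\,m(s)\,ds,\qquad m(s)=\mu(h>s).
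\end{equation}

\begin{theorem}\label{power}
Let $q>1$, $K>1$, $\kappa>0$, and suppose that $\I(t)\ge\kappa\,tF(1/t)^{1/q}$ for $0<t<1/K$. Then
$$
\Ent^Ff^2\le\Bigl(\frac8\kappa\Bigr)^q\int_{\{f^2>K\mu(f^2)\}}f^2\Bigl(\frac{|\nabla f|}{|f|}\Bigr)^qd\mu+b_K\Var f .
$$
\end{theorem}

\begin{proof}
Let $\mu(f^2)=1$ and apply Lemma \ref{key} with
$$
w(s)=\frac2\kappa F(s)^{1-1/q},\qquad c(x)=\frac14\Bigl(\frac{\kappa x}2\Bigr)^{q/(q-1)}.
$$
Since $m(s)\le1/s$, the hypothesis gives $\mu^+(h>s)\ge\kappa\,m(s)F(s)^{1/q}$ for $s>K$. Hence \eqref{a} follows from \eqref{trapez}. Since $4c(w(s))=F(s)$, condition \eqref{b} holds with $D=0$. Finally,
$$
4c^*(p)=\sup_{z\ge0}\bigl(8pz/\kappa-z^{q/(q-1)}\bigr)\le(8p/\kappa)^q,
$$
which gives the stated constant.
\end{proof}

The variance is estimated in the classical way.

\begin{lemma}\label{cheeger}
If $\lambda>0$ and $\I(t)\ge\lambda t$ for $0<t\le1/2$, then $\Var f\le4\lambda^{-2}\int|\nabla f|^2d\mu$.
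\end{lemma}

\begin{proof}
Let $m_f$ be a median of $f$, let $u$ be one of the functions $(f-m_f)_\pm$, and put $u_n=\min(u,(n-|x|)_+)$. As $\mu(u_n>0)\le1/2$, Lemma \ref{coarea} gives $\lambda\mu(u_n^2)\le2\int u_n|\nabla u_n|\,d\mu$. By the Cauchy--Schwarz inequality,
$$
\lambda^2\mu(u_n^2)\le4\int|\nabla u_n|^2d\mu\le4\int|\nabla u|^2d\mu+4\mu(u_n<u).
$$
Let $n\to\infty$, add the two inequalities, and use $\Var f\le\mu((f-m_f)^2)$.
\end{proof}

\begin{proof}[Proof of inequality \eqref{tightineq}]
The function $\omega_\tau$ is concave, increasing and unbounded, and it is the identity on $(-\infty,1]$. So $F_\tau$ satisfies A1) and A2), with $\ell=\varphi'(1+)$. Also $\omega_\tau(x)\le x^\tau/\tau$ for $x\ge0$. By \eqref{iso}, Theorem \ref{power} therefore applies to $F_\tau$ with $K=2$ and $\kappa=k\tau^{1/q}$, and Lemma \ref{cheeger} applies with $\lambda=k\varphi(2)^{1/\beta}$. Together they give
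$$
\Ent^{F_\tau}f^2\le\frac1\tau\Bigl(\frac8k\Bigr)^q\int f^2\Bigl(\frac{|\nabla f|}{|f|}\Bigr)^qd\mu+\frac{140\,\ell}{\lambda^2}\int|\nabla f|^2d\mu .
$$
It remains to note that $x^q\le qA^{q-2}c_{A,q}(x)$ and $x^2\le2c_{A,q}(x)$.
\end{proof}

\begin{remark}
The intermediate result \cite[Theorem 3.6]{Kol} is no longer needed, but it also follows from Lemma \ref{key}. Under the hypotheses of Theorem \ref{mainth} alone,
\begin{equation}\label{generaltight}
\Ent^Ff^2\le4\int_{\{f^2>K\mu(f^2)\}}f^2c^*\Bigl(\frac{2|\nabla f|}{|f|}\Bigr)d\mu+B''\Var f .
\end{equation}
Since $c_{A,q}(2x)\le2^qc_{A,q}(x)$, this gives that theorem without its additional assumptions 1)--3).

To prove \eqref{generaltight}, let $\mu(f^2)=1$ and use the cost $c(x/2)$. Take $w(s)=2F(s)m(s)/\mu^+(h>s)$ at regular levels and $w(s)=0$ elsewhere. Then \eqref{a} is \eqref{trapez}. If $s=h^*(t)$ is regular, \eqref{quantile} gives $\theta:=F(s)/F(1/t)\le1$, $w(s)/2\le\theta J(t)$ and
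$$
st\le\sigma:=\int_{\{f^2>K\}}f^2\,d\mu\le\frac{K}{(\sqrt K-1)^2}\Var f .
$$
By the convexity of $c$ and the choice $y=1/t$ in the definition of $\Phi$,
$$
s\,\bigl[4c(w(s)/2)-F(s)\bigr]\le s\theta\,\bigl[4c(J(t))-F(1/t)\bigr]\le\sigma\,\Phi\bigl(4c(J(t))\bigr).
$$
At the other levels the left-hand side is negative. So \eqref{b} holds with $D=\sigma M$, and \eqref{generaltight} follows.
\end{remark}

\section{Application to convex measures}

Bobkov \cite{Bobkov} proved that if $\mu$ is log-concave, $S$ is a Borel set with $\mu(S)=t$, and $r>0$, then
\begin{equation}\label{bobkov}
2r\mu^+(S)\ge t\log\frac1t+(1-t)\log\frac1{1-t}+\log\mu(|x|\le r).
\end{equation}
Following \cite[Section 4]{Kol}, we combine this with a tail estimate.

\begin{proof}[End of the proof of Theorem \ref{tight}]
We have to deduce \eqref{iso} from \eqref{gcond}. By A4), the function $\psi(x)=\varphi(e^x)$ is concave and non-negative on $[x_1,\infty)$, where $x_1=\log y_0$. So $(x-x_1)/\psi(x)$ is positive and non-decreasing for $x>x_1$. For $x>0$ put $\chi(x)=x\psi(x)^{-1/\beta}$. Since $\beta\ge2$, the identity
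$$
\chi(x)^\beta=\frac{x^\beta}{x-x_1}\cdot\frac{x-x_1}{\psi(x)}
$$
shows that $\chi$ increases strictly to infinity on $(2x_1,\infty)$. Condition \eqref{gcond} reads $\chi(g(r))\ge Cr$, and it forces $g(r)\to\infty$.

Let $t$ be small, $L=\log(1/t)$ and $r=\chi(L)/C$. Then $r$ is large and $\chi(g(r))\ge\chi(L)$. Hence $g(r)\ge L$, and $\mu(|x|>r)\le e^{-g(r)}\le t$. By \eqref{bobkov},
$$
\I(t)\ge\frac t{2r}\log\frac{1-t}t\ge\frac{tL}{4r}=\frac C4\,t\,\varphi(1/t)^{1/\beta}.
$$
This proves \eqref{iso} on some interval $(0,t_0)$. On $[t_0,1/2]$ the function $t\varphi(1/t)^{1/\beta}$ is bounded, while \eqref{bobkov} with one sufficiently large $r$ bounds $\I$ away from zero. So \eqref{iso} holds on $(0,1/2]$ with some $k>0$.
\end{proof}

\end{document}
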